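\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Id}{\mathbf{1}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\ug}{\mathfrak{u}}
\newcommand{\vg}{\mathfrak{v}}
\newcommand{\glg}{\mathfrak{gl}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newtheorem{exam}[thm]{Example}

\title[Complex product structures from one identity]
{Complex product structures\\ from one bracket identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} A short proof is given of the theorem of Andrada
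and Salamon that describes complex product structures on Lie algebras by
matched pairs of left-symmetric algebras. Both left-symmetric products are
read off from one bracket, and skew-symmetrizing that bracket proves the
theorem and its converse together. The associated hypercomplex structure and
torsion-free connection are also derived.

\smallbreak\noindent\textbf{MSC.} 17B60; 17D25, 53C15

\section{Introduction}

A complex product structure on a real Lie algebra $\ggo$ amounts to a
decomposition
\[ \ggo=\ggo_+\oplus\ggo_- \]
into two subalgebras, together with a complex structure $J$ that interchanges
them. These structures were introduced by Andrada and Salamon \cite{AS}. They
showed that $\ggo_+$ and $\ggo_-$ are then left-symmetric algebras (LSAs), and
conversely that two suitably matched LSAs give a Lie algebra with a complex
product structure \cite[Theorems 4.1 and 4.2]{AS}. The purpose of this note is
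to simplify the proof of that characterization. The definitions are collected
in \S2.

A companion result, \cite[Theorem 3.3]{AS}, puts a hypercomplex structure on
the complexification of $\ggo$. We prove it in \S3 by multiplying the product
structure by $i$. This device is not new: it appears in \cite{ST} for 3-Lie
algebras, and in \cite{TXS} for Leibniz algebras, which include Lie algebras.

The characterization is proved in \S4. Without assuming that $J$ is
integrable, we define products on $\ggo_+$ and $\ggo_-$ simultaneously by
\[ -J[X,JY]=X\cdot Y+JY\cdot JX,\qquad X,Y\in\ggo_+. \]
Both are flat, because a subalgebra acts on the quotient of $\ggo$ by it. The
skew part of the same equation says that their torsions are, up to sign, the
two components of the Nijenhuis tensor of $J$. Thus $J$ is integrable exactly
when both products are LSA structures.

In \cite{AS} the two implications have separate proofs. The direct one uses
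what is, in our terms, one component of this skew part, and the converse is a
fresh calculation in three cases. The converse calculation disappears when the
two components are kept together. Benayadi and Boucetta \cite{BB} have recast
the result in terms of two compatible products on one vector space; their
proof quotes the left-symmetry from earlier work and leaves the vanishing of
the Nijenhuis tensor as a verification. The arguments closest to ours are
those of Cleyton, Lauret and Poon \cite[\S3.1]{CLP} and of Calvaruso and
Ovando \cite[\S3]{CO}, who evaluate the Nijenhuis tensor on $\ggo_+$ when
$\ggo_-$ is an ideal. That is the case in which the product on $\ggo_-$ is
zero, and the displayed equation is what carries their method to the general
case with no further computation.

In \S5 the same equation gives the existence and uniqueness of the
torsion-free connection of \cite{AS}, and \S6 contains two examples. The
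proofs in \S\S2--4 use no outside results.

\section{Preliminaries on integrability}

Lie algebras are real and finite dimensional unless they are explicitly
complexified. The \emph{Nijenhuis tensor} of an endomorphism $K$ of a Lie
algebra $\ggo$ is the skew-symmetric map
\begin{equation}\label{nij}
N_K(X,Y)=[KX,KY]-K[KX,Y]-K[X,KY]+K^2[X,Y],
\end{equation}
and $K$ is \emph{integrable} if $N_K=0$. A \emph{complex structure} is an
integrable $J$ with $J^2=-\Id$. A \emph{product structure} is an integrable
$E\ne\pm\Id$ with $E^2=\Id$.

\begin{defi}
An anticommuting pair $\{J,E\}$, with $J$ a complex structure and $E$ a
product structure, is called a \emph{complex product structure}. An
anticommuting pair of complex structures is called a \emph{hypercomplex
structure}.
\end{defi}

Suppose that $E^2=\Id$, and let $\ggo_\pm$ be the $(\pm1)$-eigenspaces. If
$EX=aX$ and $EY=bY$, then $N_E(X,Y)=(E-a)(E-b)[X,Y]$. Hence $E$ is integrable
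if and only if both eigenspaces are subalgebras. A triple
$(\ggo,\ggo_+,\ggo_-)$ in which $\ggo_\pm$ are complementary subalgebras is a
\emph{double Lie algebra} \cite{LW}. We call $J$ \emph{adapted} to it if
$J^2=-\Id$ and $J\ggo_+=\ggo_-$; given the first condition, the second is
equivalent to $JE=-EJ$. So a complex product structure is a double Lie algebra
with an integrable adapted $J$.

The following reduction is standard; compare \cite[Proposition 2.5]{AS} and
\cite[\S3.1]{CLP}.

\begin{lem}\label{half}
An adapted $J$ is integrable if and only if $N_J$ vanishes on
$\ggo_+\times\ggo_+$.
\end{lem}

\begin{proof}
Substitution in (\ref{nij}) gives $N_J(JX,Y)=N_J(X,JY)=-JN_J(X,Y)$, and
$\ggo=\ggo_+\oplus J\ggo_+$.
\end{proof}

For a bilinear product on a Lie algebra $\hg$, write
\[ L_XY=X\cdot Y,\qquad T(X,Y)=X\cdot Y-Y\cdot X-[X,Y]. \]
We call $T$ the \emph{torsion} of the product, and say that the product is
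\emph{flat} if $L:\hg\to\glg(\hg)$ is a representation.

\begin{defi}
An \emph{LSA structure} on $\hg$ is a flat product with zero torsion.
\end{defi}

\noindent This is the usual notion, since when $T=0$ the equation
$[L_X,L_Y]Z=L_{[X,Y]}Z$ reads
\[ X\cdot(Y\cdot Z)-(X\cdot Y)\cdot Z=Y\cdot(X\cdot Z)-(Y\cdot X)\cdot Z. \]

\section{Hypercomplex structures from rescaling}

Let $\hat\ggo$ be the real Lie algebra underlying
$\ggo^\CC=\ggo\otimes_\RR\CC$. We extend endomorphisms of $\ggo$ to $\ggo^\CC$
by complex linearity, without changing their names.

\begin{thm}[{\cite[Theorem 3.3]{AS}}]\label{hyper}
Every complex product structure $\{J,E\}$ on $\ggo$ yields a hypercomplex
structure $\{iE,J\}$ on $\hat\ggo$.
\end{thm}

\begin{proof}
The maps $iE$ and $J$ anticommute and have square $-\Id$. The tensors $N_J$
and $N_E$ are complex bilinear and vanish on $\ggo$, so they vanish on
$\ggo^\CC$. As (\ref{nij}) is quadratic in $K$, we have $N_{iE}=-N_E=0$.
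\end{proof}

\noindent The map $iE$ is multiplication by $\pm i$ on $\ggo_\pm^\CC$, so this
is the structure found in \cite{AS}.

\section{Left-symmetric algebras from the mixed bracket}

Let $J$ be adapted to a double Lie algebra $(\ggo,\ggo_+,\ggo_-)$, but not
necessarily integrable. Define products on $\ggo_+$ and $\ggo_-$ by
\begin{equation}\label{key}
-J[X,JY]=\underbrace{X\cdot Y}_{\in\,\ggo_+}
+\underbrace{JY\cdot JX}_{\in\,\ggo_-},\qquad X,Y\in\ggo_+,
\end{equation}
and denote their torsions by $T_+$ and $T_-$.

\begin{thm}\label{main}
Both products are flat, and
\begin{equation}\label{tors}
N_J(X,Y)=T_+(X,Y)-T_-(JX,JY),\qquad X,Y\in\ggo_+.
\end{equation}
Consequently, $J$ is integrable if and only if both products are LSA
structures.
\end{thm}

\begin{proof}
Put $A=JY$ and $B=JX$, so that $[A,JB]=[X,JY]$. Applying $J$ to (\ref{key})
gives
\begin{equation}\label{quot}
J(X\cdot Y)\equiv[X,JY]\pmod{\ggo_+},\qquad
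J(A\cdot B)\equiv[A,JB]\pmod{\ggo_-}.
\end{equation}
Thus the isomorphism $\ggo_\pm\to\ggo/\ggo_\pm$ induced by $J$ turns left
multiplication into the adjoint representation of $\ggo_\pm$ on
$\ggo/\ggo_\pm$. This proves flatness. Next, by (\ref{key}),
\begin{align*}
N_J(X,Y)&=-J[X,JY]+J[Y,JX]-[X,Y]+[JX,JY]\\
&=(X\cdot Y+JY\cdot JX)-(Y\cdot X+JX\cdot JY)-[X,Y]+[JX,JY],
\end{align*}
which is (\ref{tors}). The two terms on the right of (\ref{tors}) lie in
complementary subspaces, so Lemma~\ref{half} shows that $N_J=0$ if and only if
$T_+=0$ and $T_-=0$.
\end{proof}

It remains to restate Theorem~\ref{main} in the language of matched pairs
\cite{Maj}, which we now recall. Let $\ug,\vg$ be Lie algebras with
representations $\rho:\ug\to\glg(\vg)$ and $\mu:\vg\to\glg(\ug)$. Extend their
brackets to a skew-symmetric bracket on $\ug\oplus\vg$ by
\begin{equation}\label{mixed}
[X,A]=\rho(X)A-\mu(A)X,\qquad X\in\ug,\ A\in\vg.
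\end{equation}
The data form a \emph{matched pair} if
\begin{equation}\label{matched}
\begin{aligned}
\mu(A)[X,Y]-[\mu(A)X,Y]-[X,\mu(A)Y]+\mu(\rho(X)A)Y-\mu(\rho(Y)A)X&=0,\\
\rho(X)[A,B]-[\rho(X)A,B]-[A,\rho(X)B]+\rho(\mu(A)X)B-\rho(\mu(B)X)A&=0
\end{aligned}
\end{equation}
for all $X,Y\in\ug$ and $A,B\in\vg$. These equations are the Jacobi identity
written out. Indeed, the first left-hand side is the $\ug$-component of
$[X,[Y,A]]-[Y,[X,A]]-[[X,Y],A]$, whose $\vg$-component is
$[\rho(X),\rho(Y)]A-\rho([X,Y])A=0$. Exchanging $\ug$ and $\vg$ gives the
second. The resulting Lie algebra is denoted by $\ug\bowtie\vg$.

\begin{thm}[{\cite[Theorems 4.1 and 4.2]{AS}}]\label{char}
\leavevmode
\begin{enumerate}
\item[(i)] If $\{J,E\}$ is a complex product structure on $\ggo$, then
(\ref{key}) defines LSA structures on the eigenspaces $\ggo_\pm$ of $E$.
\item[(ii)] Let $\ug,\vg$ be Lie algebras with LSA structures and let
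$\varphi:\ug\to\vg$ be a linear isomorphism. If the representations
\begin{equation}\label{reps}
\rho(X)=\varphi L_X\varphi^{-1},\qquad \mu(A)=\varphi^{-1}L_A\varphi
\end{equation}
satisfy (\ref{matched}), then $\ug\bowtie\vg$ has the complex product
structure
\[ J(X+A)=\varphi X-\varphi^{-1}A,\qquad E(X+A)=X-A. \]
\end{enumerate}
With $\varphi=J|_{\ggo_+}$, these constructions are inverse to one another.
\end{thm}

\begin{proof}
Part (i) is contained in Theorem~\ref{main}. In (ii), $J$ is adapted to
$(\ug\bowtie\vg,\ug,\vg)$. With (\ref{reps}) and $A=JY$, equation
(\ref{mixed}) reads
\[ [X,JY]=J(X\cdot Y)+J(JY\cdot JX), \]
which is (\ref{key}). So the products of Theorem~\ref{main} are the given LSA
structures, and $J$ is integrable. Finally, (i) solves (\ref{key}) for the
products and (ii) solves it for the bracket, with (\ref{matched}) expressing
the Jacobi identity. Hence the constructions are mutually inverse.
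\end{proof}

\begin{rems}
(i) Let $\pi_\pm:\ggo\to\ggo_\pm$ be the projections. By (\ref{quot}),
$X\cdot Y=-\pi_+J[X,JY]$ and $A\cdot B=-\pi_-J[A,JB]$, so our products agree
with those of \cite{AS}.

\smallbreak\noindent(ii) The action of a subalgebra on the quotient is the
algebraic form of Bott's flat partial connection on the normal bundle of a
foliation.
\end{rems}

\section{Torsion-free connections from the two products}

A \emph{connection} on $\ggo$ is a bilinear product $(X,Y)\mapsto\nabla_XY$,
with torsion as in \S2. An endomorphism is \emph{parallel} if it commutes with
every $\nabla_X$. Equation (\ref{key}) can itself be read as the vanishing of
a component of torsion.

\begin{prop}[{\cite[Proposition 5.1]{AS}}]\label{conn}
For each complex product structure $\{J,E\}$ on $\ggo$, exactly one
torsion-free connection makes $J$ and $E$ parallel. It restricts to the LSA
structures on $\ggo_\pm$.
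\end{prop}

\begin{proof}
An endomorphism commuting with $J$ and $E$ preserves $\ggo_+$ and $\ggo_-$.
It is determined by its restriction to either one, and this restriction is
arbitrary. Connections making $J,E$ parallel therefore correspond bijectively
to pairs of products $X\circ Y=\nabla_XY$ on $\ggo_+$ and $A\circ B=\nabla_AB$
on $\ggo_-$. For $X,Y\in\ggo_+$,
\[ \nabla_XJY-\nabla_{JY}X-[X,JY]=J(X\circ Y+JY\circ JX)-[X,JY]. \]
So the torsion vanishes on $\ggo_+\times\ggo_-$ precisely for the products
(\ref{key}). Its remaining components are then $T_\pm$, which vanish by
Theorem~\ref{main}.
\end{proof}

\begin{rems}
(i) The complex bilinear extension of $\nabla$ is torsion-free and makes $iE$
and $J$ parallel. A hypercomplex structure is parallel for exactly one
torsion-free connection \cite{Ob}, so this extension is the Obata connection
of $\hat\ggo$, as in \cite[Proposition 5.2]{AS}.

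\smallbreak\noindent(ii) On manifolds, the corresponding connection is the
Chern connection of a three-web; see \cite{ES,K}.
\end{rems}

\section{Semidirect products and matrix algebras}

\begin{exam}
By (\ref{key}), $\ggo_-$ is an ideal if and only if its product is zero. In
that case Theorem~\ref{main} says that $J$ is integrable exactly when $\ggo_-$
is abelian and $T_+=0$. This recovers \cite[Proposition 2.11]{AS} and the
criteria of \cite{CLP,CO}.

Neither torsion condition can be dropped. In the direct product of
$\ggo_+=\RR^2$ and the non-abelian 2-dimensional Lie algebra
$\ggo_-=\aff(\RR)$, both products are zero for every adapted $J$. Hence
$T_+=0$ and $T_-\neq0$, and the roles of the factors can be exchanged.
\end{exam}

\begin{exam}
Choose anticommuting matrices $J_0,E_0\in\glg(2n,\RR)$ with
$E_0^2=-J_0^2=\Id$, and put $JX=XJ_0$ and $EX=XE_0$. The eigenspaces
$\ggo_\pm$ of $E$ are left ideals of the matrix algebra, hence Lie
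subalgebras, and $J$ is adapted. For $X,Y\in\ggo_+$,
\[ -J[X,JY]=-(XYJ_0-YJ_0X)J_0=XY+(YJ_0)(XJ_0). \]
Thus both products in (\ref{key}) are matrix multiplication, which has zero
torsion. Theorem~\ref{main} now gives the complex product structure of
\cite[Proposition 3.5]{AS}.
\end{exam}

\end{document}
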